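\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem*{mainth}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\calH}{\mathcal H}
\newcommand{\calO}{\mathcal O}
\newcommand{\calX}{\mathcal X}
\newcommand{\bfA}{\mathbf A}
\newcommand{\bfG}{\mathbf G}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bfR}{\mathbf R}
\newcommand{\bfZ}{\mathbf Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\til}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Maximality loci on threefolds]{Maximality loci of pluricanonical forms on non-archimedean threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
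\keywords{Berkovich analytic spaces, K\"ahler seminorms, skeletons, wild ramification.}

\begin{abstract}
Temkin proved that, in residue characteristic zero, the maximality locus of a non-zero pluricanonical form on a compact quasi-smooth strictly analytic space is a PL subspace. We prove this for the geometric K\"ahler seminorm in every residue characteristic when the dimension is at most three. The ground field is arbitrary, and nothing is assumed about formal models. The main step is to show that every point of maximum is monomial.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Kontsevich and Soibelman \cite{KS} attached a polyhedron to a degenerating variety with a volume form by asking where the form is largest. Musta\c{t}\u{a} and Nicaise \cite{MN} developed this construction over discretely valued fields using their weight function. Temkin \cite{Tem} then introduced the K\"ahler seminorm, which is defined over any non-archimedean field $k$ and at any point of a $k$-analytic space $X$. For a pluricanonical form $\phi$, let $\overline M_\phi$ be the set where the geometric K\"ahler seminorm of $\phi$ is maximal. Suppose that $X$ is compact, quasi-smooth and strictly analytic. Temkin showed that $\overline M_\phi$ is a PL subspace if $X$ has a residually tame covering by a space with a strictly semistable model, and hence always if $\operatorname{char}(\til k)=0$, see \cite[Lemma~8.2.7 and Theorem~8.2.9]{Tem}.

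When $\operatorname{char}(\til k)=p>0$, this covers curves by the semistable reduction theorem. In higher dimension one would need a form of the semistable reduction or local uniformization conjectures, for which see \cite{height}. Alterations are no substitute, since a wild covering multiplies the seminorm by a different that varies from point to point. Surfaces over a discretely valued field have regular models \cite{CP19}. These are suited to the weight function, but the geometric K\"ahler seminorm is computed over $\wh{k^a}$, and regularity does not survive wild ground field extensions.

Our aim is to treat surfaces and threefolds for all $p$, in equal and in mixed characteristic. We do not construct nice models of $X$. Instead, we show that a point which is not monomial can be perturbed so that the seminorm grows.

\subsection{Methods}

\subsubsection{Fibrations and ultrapowers}
We fiber $X$ by curves, in the spirit of \cite{insep}. The fields that appear as bases are not spherically complete, and we replace them by ultrapowers. This preserves K\"ahler seminorms and makes more points divisorial. The problem is then to return from the ultrapower.

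\subsubsection{Symmetries}
A divisorial point is recorded by a lattice in a finite-dimensional space of functions. The reduction of the equations of $X$ in this lattice has a unipotent stabilizer. At a point of maximum the stabilizer cannot contain $\bfG_a$. On the other hand, over a base with a Gauss valuation, a lattice that exists only in the ultrapower always produces such a subgroup.

The second statement uses Tits' theory of wound unipotent groups \cite[Appendix~B]{CGP} and an approximation lemma for additive polynomials. That lemma is an analogue of the optimal approximation property of van den Dries and Kuhlmann \cite{DK}. Its proof uses the familiar fact that extracting Frobenius roots contracts degrees, as in \cite{BMS}.

\subsection{Overview of the paper and main results}
We use the terminology of \cite{Tem}. In particular, $H\neq 1$ is a divisible subgroup of $\bfR_{>0}$ containing $|k^\times|$.

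\begin{mainth}
Let $k$ be any non-archimedean field, let $X$ be a compact quasi-smooth strictly $k$-analytic space of pure dimension at most three, and let $\phi$ be a non-zero pluricanonical form on $X$. Then $\overline M_\phi$ is a compact $\bfZ_H$-PL subspace of $X$.
\end{mainth}

Section~\ref{fieldsec} collects estimates for K\"ahler seminorms and defines extremal points. In Section~\ref{framesec} we introduce the stabilizer and prove that it contains no $\bfG_a$. Section~\ref{splitsec} proves the descent from an ultrapower, Theorem~\ref{descth}. In Section~\ref{lowsec} we show that extremal points are divisorial in dimension at most three. The Main Theorem is deduced in Section~\ref{lastsec}, where the resolution theorem of Cossart and Piltant \cite{CP08,CP09} is applied over the residue field.

One expects the Main Theorem to hold in all dimensions, and we do not prove this. In arbitrary dimension we only obtain that no point of maximum has transcendence defect one, see Theorem~\ref{monomth} and Remark~\ref{openrem}.

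\section{K\"ahler seminorms of large fields}\label{fieldsec}

\subsection{Conventions}

\subsubsection{Fields}
In Sections~\ref{fieldsec}--\ref{lowsec} the ground field $k$ is algebraically closed and spherically complete, $|k^\times|=\bfR_{>0}$ and $p=\operatorname{char}(\til k)>0$. All valued fields are complete real-valued extensions of $k$. We write $K\la T\ra$ for the closed subfield generated by $T$ over $K$. An element is \emph{integral} if its absolute value is at most $1$. A tuple of non-zero elements is \emph{Gauss over $K$} if its monomials are orthogonal over $K$. The letter $\pi$ denotes an element of $k$ with $|p|<|\pi|<1$, and $C$ denotes constants independent of the small parameter $\eps$.

Spherically complete fields are stable, and stability passes to finite extensions, Gauss extensions and completed unramified extensions. If $K$ is algebraically closed then the tensor norm on $M\otimes_KK'$ is multiplicative \cite[\S3]{Poi}. In that case any point over $K$ has a \emph{canonical lift} to any $K'/K$.

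\subsubsection{Seminorms of forms}
By $\|\ \|_M$ we denote the K\"ahler seminorm on the exterior powers of $\Omega_{M/k}$. The \emph{rank} of $M$ is the dimension of $\wh\Omega_{M/k}$. A form of degree equal to the rank is a \emph{top form}. For a tuple $f$ we abbreviate $df_1\wedge\dots\wedge df_r$ to $df$. We will use the following facts.
\begin{itemize}
\item[(K1)] The seminorm of a form does not increase when $M$ or $k$ is enlarged. It can be computed in any dense subfield \cite[Theorem~5.6.6]{Tem}.
\item[(K2)] By Hahn--Banach, $\|df\|_M$ is the supremum of $|\det(\partial_if_j)|$ over $k$-derivations $\partial_i$ of norm at most $1$ with values in extensions of $M$. In particular, $\|\alpha\wedge d\tau\|_{M\la\tau\ra}=|\tau|\cdot\|\alpha\|_M$ if $\tau$ is Gauss over $M$.
\item[(K3)] If $M$ has finite rank and $M'/M$ is finite and separable, then $M'$ has the same rank and $\|\alpha\|_{M'}=\delta_{M'/M}\|\alpha\|_M$ for top forms. Here $\delta_{M'/M}>0$ is the different, i.e. the content of $\Omega_{M'^\circ/M^\circ}$.
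\item[(K4)] If $f$ is an integral tuple with $p$-independent reduction, then $\|df\|_M=1$.
\end{itemize}
For the last two, recall that $\Omega_{M^\circ/k^\circ}$ is torsion free \cite[6.5.20]{GR} and is an almost unit ball of the seminorm \cite[5.1.8 and 5.1.10]{Tem}. Its reduction is $\Omega_{\til M}$, whence (K4). Fact (K3) follows from \cite[Theorems~5.2.11(iii) and 5.6.4(ii)]{Tem} by passing to determinants.

\subsubsection{$p$-bases}
If a $k^\circ$-algebra $A$ satisfies $A=A^p[u]+\pi A$, then differentiating and iterating gives
\begin{equation}\label{geneq}
\Omega_{A/k^\circ}=\sum_i A\,du_i+\pi^n\Omega_{A/k^\circ}\qquad\text{for all }n.
\end{equation}

\begin{lem}\label{pbasislem}
Let $K$ be spherically complete and let $u_1,\dots,u_r$ lift a $p$-basis of $\til K$. Then $K^\circ=(K^\circ)^p[u]+\pi K^\circ$, and $K$ has rank $r$.
\end{lem}
\begin{proof}
On integral tuples the map $a\mapsto\sum_Ia_I^pu^I$, where $0\le I_i<p$, is additive modulo $\pi$ and has absolute value $\max|a_I|^p$. By spherical completeness, the distance from $f\in K^\circ$ to its image is attained if it exceeds $|\pi|$. But then it can be decreased using the $p$-basis. Since this applies to all $\pi$, the first claim follows. The second follows from \eqref{geneq} and (K4).
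\end{proof}

\subsection{Ultrapowers}
Fix a non-principal ultrafilter on $\mathbf N$. The \emph{ultrapower} $M^*$ is the ring of bounded sequences in $M$ modulo the kernel of the limit of absolute values. It is a spherically complete field. For $K\subseteq M$ the map $M\otimes_KK^*\to M^*$ is an isometry, because a family that is $e^{-\eps}$-orthogonal over $K$ remains so over $K^*$.

\begin{lem}\label{ultralem}
The embedding $M\subseteq M^*$ preserves the seminorms of forms. If $M$ has finite rank $r$, then so does $M^*$.
\end{lem}
\begin{proof}
Bounded derivations extend to ultrapowers, so the first claim follows from (K2). By Lemma~\ref{pbasislem} it remains to exclude $r+1$ $p$-independent elements in the residue field of $M^*$. If they exist, then for any $\eps>0$ there are $g_0,\dots,g_r\in M^\circ$ such that $|\sum a_I^pg^I|\ge e^{-\eps}\max|a_I|^p$ for all $a_I\in M$.

Let $M'=M(s)$, where $s_i^p-\pi s_i=g_i$, and take $\eps$ small. Since $(\sum a_Is^I)^p\equiv\sum a_I^pg^I$ modulo $\pi$ for integral $a_I$, the monomials $s^I$ are linearly independent and $\lambda M'^\circ\subseteq M^\circ[s]$ for $|\lambda|=e^{-\eps}$. The partial derivatives define derivations $\partial_i\colon M^\circ[s]\to M'^\circ/\pi$. Then $b\mapsto\lambda\partial_i(\lambda b)$ is a derivation of $M'^\circ$ that extends $\lambda^2\partial_i$. As $M'$ has rank $r$, some combination $\sum a_ids_i$ with $\max|a_i|=1$ has seminorm zero, and so lies in $\pi\Omega_{M'^\circ/k^\circ}$. Thus $\pi$ divides $\lambda^2$, which is false for small $\eps$.
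\end{proof}

\subsection{Two estimates}

\begin{lem}\label{difflem}
Let $K$ have finite rank, let $K'=K(s_1,\dots,s_l)$ be finite and separable with $s_i$ integral, and let $g_1,\dots,g_l\in K^\circ[S]$ vanish at $s$. Then $\delta_{K'/K}\ge|\det(\partial g/\partial S)(s)|$. If $K$ is stable, equality holds for some $s$ and $g$.
\end{lem}
\begin{proof}
By Lemma~\ref{ultralem} and (K3) we may pass to ultrapowers, so assume that $K$ is stable. Lifting a tower of simple extensions from $\til K$ to $\til K'$ presents $K'^\circ$ as a finite flat complete intersection over $K^\circ$. Its Jacobian has absolute value $\delta_{K'/K}$ and generates the different defined by the trace form. For arbitrary $g$, the Jacobian lies in the Noether different of $K^\circ[s]$, so it multiplies the trace dual of $K^\circ[s]$ into $K^\circ[s]$. Hence it multiplies the trace dual of $K'^\circ$ into $K'^\circ$.
\end{proof}

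\begin{lem}\label{radiuslem}
Let $M'=M\la T\ra$ and let $\alpha$ be a form on $M$ whose degree is at least the rank of $M$. Then $\|\alpha\wedge dT\|_{M'}\le|T-c|\cdot\|\alpha\|_M$ for any $c$ algebraic over $M$.
\end{lem}
\begin{proof}
We may assume that $\alpha$ and $\alpha\wedge dT$ are top forms, and, by approximation, that $c$ is separable. Set $N=M(c)$ and $N'=M'(c)$. Generators and equations that compute $\delta_{N^*/M^*}$ can be used in Lemma~\ref{difflem} for $N'^*/M'^*$. So $\delta_{N'/M'}\ge\delta_{N/M}$. Since $\alpha\wedge dc$ has seminorm zero,
$$\delta_{N'/M'}\|\alpha\wedge dT\|_{M'}=\|\alpha\wedge d(T-c)\|_{N'}\le|T-c|\,\delta_{N/M}\|\alpha\|_M.\qedhere$$
\end{proof}

\subsection{Extremal points}\label{extsec}

\subsubsection{The definition}
Let $K$ be a field of finite rank with a top form $\alpha$ of non-zero seminorm. Let $X$ be a smooth affine $K$-scheme of pure dimension $m$ with a nowhere vanishing $m$-form $\phi$. By a point of $X$ we mean a point of its analytification. Its \emph{weight} is
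$$\wt(x)=\|\alpha\wedge\phi\|_{\calH(x)}/\|\alpha\|_K.$$
For $K=k$ this is the K\"ahler seminorm of $\phi$ at $x$, by \cite[Theorem~6.1.8]{Tem}. By Lemma~\ref{radiuslem}, a point of positive weight lies over a generic point of the scheme.

For a finite set $\Sigma\subset\calO(X)^\times$ closed under inversion, let $X_\Sigma$ be the domain where all $f\in\Sigma$ are integral. We call $x$ \emph{extremal} if $\wt(x)>0$ and, for some $\Sigma$, the point $x$ lies in $X_\Sigma$ and maximizes the weight there. This does not depend on $\phi$ and allows us to shrink $X$. We will usually scale $\phi$ so that $\wt(x)=1$.

\subsubsection{Changing the base}\label{basesec}
Let $x$ be extremal. If $w\colon X\to\bfA^1$ is smooth and $K_1\subseteq\calH(x)$ is the closure of a separable algebraic extension of $K(w)$, then $x$ is an extremal point of the fiber $X\times_{\bfA^1}\operatorname{Spec}K_1$, by (K1). Likewise, the embedding $K^*\subseteq\calH(x)^*$ defines a point $x^*\in X_{K^*}$. It is extremal and has the same weight, by Lemma~\ref{ultralem} and (K1).

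A point $x$ is \emph{divisorial} if $\til{\calH(x)}$ has transcendence degree $m$ over $\til K$. It is \emph{almost divisorial} if $x^*$ is divisorial.

\section{Frames and their stabilizers}\label{framesec}

\subsection{The Jacobian bound}
Let $S=(S_1,\dots,S_N)$ define a closed embedding $X\subset\bfA^N_K$. For polynomials $g=(g_1,\dots,g_{N-m})$ that vanish on $X$, define a regular function $h_g$ on $X$ by $dg\wedge\phi=h_g\,dS$. It is multilinear and alternating in $g$.

\begin{lem}\label{jaclem}
Let $K'/K$ be an extension, let $g$ have coefficients in $K'^\circ$, and let $S$ be integral at $x'\in X_{K'}$. Let $x\in X$ be the image of $x'$.

(i) If the reduction of $S$ at $x$ has transcendence degree $m$ over $\til K$, then $\wt(x)\ge|h_g|_{x'}$.

(ii) In any case, there is $z\in X$ at which $S$ is integral and $\wt(z)\ge|h_g|_{x'}$.
\end{lem}
\begin{proof}
Expand the $g_i$ in a nearly orthonormal basis of the $K$-space of equations of bounded degree. For any $\eps>0$ this gives equations $g'$ over $K^\circ$ with $|h_{g'}|_x\ge e^{-\eps}|h_g|_{x'}$.

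(i) After a generic change of coordinates over $k^\circ$, the tuple $S'=(S_1,\dots,S_m)$ is Gauss of radius one at $x$, and $\phi=a\,dS'$ with $a\in\calH(x)$. Then $\wt(x)=|a|\,\delta_{\calH(x)/K\la S'\ra}$. Up to sign, $h_{g'}$ is $a$ times the Jacobian of $g'$ in the other variables. Apply Lemma~\ref{difflem}.

(ii) The affinoid domain $\{|S|\le1\}$ has a finite Shilov boundary, on which $|h_{g'}|$ attains its maximum. Part (i) applies to its points.
\end{proof}

\subsection{Frames}

\subsubsection{The group $U$}
From now on $S$ is the column $(1,S_1,\dots,S_N)$, and $U$ is the group of lower unitriangular matrices of size $N+1$. Any point $\gamma$ of $U$ gives new affine coordinates $\gamma S$ with the same volume form. Give the entry $\eta_{ij}$ degree $i-j$. For $\eps\ge0$ let $U_\eps$ be the subgroup $\{|\eta_{ij}|\le e^{(i-j)\eps}\}$. We will repeatedly use the following remark: a fixed polynomial congruence modulo $\pi$, evaluated on $U_\eps$ with $\eps$ small, holds up to an error of absolute value less than $1$. We denote equality up to such an error by $\approx$.

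\subsubsection{The definition}\label{framedef}
Let $X,\phi,\Sigma$ be defined over $K$. Let $K'\supseteq K$ be spherically complete of finite rank, with $X_{K'}$ irreducible. Let $x'\in(X_{K'})_\Sigma$ be divisorial of weight $1$. Suppose that the entries of $S$ generate $\calO(X)$ and that their span contains $\Sigma$. We call $\gamma\in U(K')$ a \emph{frame} of $x'$ if:
\begin{itemize}
\item[(F1)] $\gamma S$ is orthonormal over $K'$ in $\calH(x')$, and its reduction has transcendence degree $m$;
\item[(F2)] there are equations $g$ and a polynomial $h$, all with integral coefficients in the variables $\gamma S$, such that $h=h_g$ on $X_{K'}$ and $|h|_{x'}=1$.
\end{itemize}

\begin{lem}\label{framelem}
A frame exists for any sufficiently large linearly independent $S$, after rescaling the $S_i$ by elements of $k^\times$. If $K'=K^*$ and $x'=x^*$, then $U_\eps\gamma$ meets $U(K)$ for all $\eps>0$.
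\end{lem}
\begin{proof}
Put $A=\calO(X_{K'})$. Choose $P\in A^m$ that is Gauss of radius one at $x'$, and perturb it so that $dP\ne0$. The field $E=K'\la P\ra$ is stable, so $\calH(x')^\circ=E^\circ[b]$ for a finite tuple $b$ in $A$. Moreover, $\calH(x')$ is a factor of the \'etale $E$-algebra $A\otimes_{K'[P]}E$. Choose $e\in A$ which, after division by a polynomial in $P$ of Gauss norm one, is close to the idempotent of this factor.

Suppose that the $K'$-span of $S$ contains $P,b,e$. The Gram--Schmidt process gives $\gamma$ satisfying (F1), and then $P,b,e$ lie in $B=K'^\circ[\gamma S]$. As $E^\circ$ is flat over $K'^\circ[P]$, the ring $B'=B\otimes_{K'^\circ[P]}E^\circ$ is a subring of $A\otimes E$. It contains the idempotent, by Hensel's lemma for $E^\circ[e]$. Thus $\calH(x')^\circ$ is a direct factor of $B'$.

After an affine change over $K'^\circ$, the tuple $P$ is part of the coordinates. So $\Omega_{\calH(x')^\circ/E^\circ}$ is presented by the Jacobian matrix of the equations of $B$ in the other coordinates. Some maximal minor of this matrix has absolute value $\delta_{\calH(x')/E}$. For the corresponding $g$ we get $|h_g|_{x'}=1$. By flatness, the ideal $\{a\in B: ah_g\in B\}$ generates an ideal of $B'$ containing the idempotent. Hence it has an element $a$ with $|a|_{x'}=1$. Replacing $g_1$ by $ag_1$ gives (F2).

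For the last claim, represent $\gamma$ by a sequence $\gamma_j$. For most $j$ the family $\gamma_jS$ is nearly orthonormal over $K$, hence over $K^*$. So $\gamma_j\gamma^{-1}\in U_\eps$.
\end{proof}

\subsubsection{The stabilizer}\label{stabsec}
Fix $D$ that exceeds the degrees of $g$ and $h$ and the Gotzmann number of the closure of $X$ in $\bfP^N$. Let $W$ be the space of polynomials of degree at most $D$, and let $I\subset W$ consist of the equations of $X$. Let $\Gamma\subset\bigwedge^{N-m}W\oplus W$ be spanned by the pairs $(g'_1\wedge\dots\wedge g'_{N-m},h')$ with $g'_i\in I$ and $h'=h_{g'}$ on $X$.

Let $v$ be the tuple formed by Pl\"ucker vectors of $I$ and $\Gamma$ and by the elements of $\Sigma$, viewed as linear forms in $S$. It is defined over $K$. For $\xi\in U$, let $\xi v$ be its coordinates with respect to the monomials in $\xi S$. This is a linear action of $U$. Scale the Pl\"ucker vectors so that each component of $\gamma v$ has norm one. The \emph{stabilizer of the frame} is the subgroup scheme $G\subseteq U_{\til K'}$ that fixes the reduction of $\gamma v$.

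\subsection{Rigidity}

\begin{theor}\label{rigidth}
If $x'$ maximizes the weight on $(X_{K'})_\Sigma$, then $G$ has no subgroup isomorphic to $\bfG_a$ over $\til K'$.
\end{theor}
\begin{proof}
Suppose that it has one, and lift it to $\eta(\tau)\in U(K'^\circ[\tau])$. Modulo some $\pi$ we have $\eta(\tau)\gamma v\equiv\gamma v$ and $\eta(\tau+\tau')\equiv\eta(\tau')\eta(\tau)$. Let $\tau$ be Gauss over $K'$ with $|\tau|=e^\eps$, where $\eps>0$ is small. Set $K''=K'\la\tau\ra$ and $\gamma'=\eta(\tau)\gamma$. Then $\gamma'v\approx\gamma v$.

Thus $I$ has the same reduction in the coordinates $\gamma S$ and $\gamma'S$. By the choice of $D$, the two flat closures of $X$ in $\bfP^N_{K''^\circ}$ have the same closed fiber. The reduction of $\gamma S$ at $x'$ defines a point of this fiber, since $\til K''/\til K'$ is purely transcendental. By flatness it is also the reduction of $\gamma'S$ at some $z\in X_{K''}$. As $\Sigma$ is a part of $v$, we have $z\in X_\Sigma$.

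The reduction of the pair $(g_1\wedge\dots\wedge g_{N-m},h)$ lifts to a vector of $\Gamma\otimes K''$ that is integral in the coordinates $\gamma'S$. Its second component has absolute value $1$ at $z$. Its first component is an integral combination of wedges of integral equations. So $\wt(z)\ge1$ by Lemma~\ref{jaclem}(i).

Let $z_0\in X_{K'}$ be the image of $z$, and let $\alpha$ be a top form on $K'$ of seminorm one. We have shown that $\|\alpha\wedge\phi\wedge d\tau\|_{\calH(z)}\ge|\tau|$, whereas $\|\alpha\wedge\phi\|_{\calH(z_0)}\le1$ by maximality. By Lemma~\ref{radiuslem}, $|\tau-c|\ge|\tau|$ for all $c$ algebraic over $\calH(z_0)$. That is, $\tau$ is Gauss over $\calH(z_0)$.

The entries of $\eta(\tau)\gamma S$ are therefore polynomials in $\tau$ over $\calH(z_0)$ that are bounded by $1$ on a disc of radius $e^\eps>1$. So for $t\in k^\circ$ we have, at $z$,
$$\gamma'S\approx\eta(\tau+t)\gamma S\approx\eta(t)\gamma'S.$$
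The reductions of the entries of $\gamma'S$ are linearly independent over $\til K'$ by (F1). Hence $\eta(t)\approx1$ for all $t$, a contradiction.
\end{proof}

\begin{cor}\label{groundcor}
Let $k_0\subseteq k$ be an algebraically closed complete subfield. Assume that $X$ is defined over $k_0$, and that so are $\phi$ and the elements of $\Sigma$ up to constants. If a divisorial point $x\in X_k$ maximizes the weight on $X_\Sigma$, then its image over $k_0$ is monomial.
\end{cor}
\begin{proof}
Choose a frame with $K=K'=k$ and with $S_i$ constant multiples of functions over $k_0$. Since $\til k$ is algebraically closed, $G$ is finite by Theorem~\ref{rigidth}. Let $\eta$ be the Gauss point of $U_0$ over $\calH(x)$ and set $\xi=\eta\gamma$. Then some $\dim U$ coordinates of $\xi v$, together with some $m$ entries of $\xi S$, have algebraically independent reductions. After conjugating $U$ by a diagonal matrix, these are constant multiples of functions on $U\times X$ defined over $k_0$. So the induced valuation on $k_0(U\times X)$ is Abhyankar, and hence so is its restriction to $k_0(X)$.
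\end{proof}

\section{Descent from an ultrapower}\label{splitsec}

\subsection{Invariant subalgebras}

\subsubsection{Saturation}
Let $F$ be a field of characteristic $p$. Consider an additive polynomial $P(Z_1,\dots,Z_l)$ over $F$ whose leading term in $Z_i$ is $c_iZ_i^{q_i}$, with $q_i\ge p$. We call $P$ \emph{anisotropic} if its principal part $P_0=\sum c_iZ_i^{q_i}$ has no non-trivial zero in $F^l$.

A subalgebra $R\subseteq F[U]$ is \emph{invariant} if $f(g\eta)\in F[U]\otimes R$ for all $f\in R$, where $g$ is the variable of the first factor. It is \emph{saturated} if, in addition, the following holds. Whenever $P$ is anisotropic and $Z\in F[U]^l$ satisfies
\begin{equation}\label{sateq}
Z_i(g\eta)-Z_i(\eta)\in F[U]\otimes R\quad\text{for all $i$},\qquad P(Z)\in R,
\end{equation}
all $Z_i$ lie in $R$. Recall that a unipotent group is \emph{split} if it is an iterated extension of copies of $\bfG_a$.

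\begin{lem}\label{grouplem}
An invariant subalgebra is the ring of functions on an affine quotient $U/G_R$, where $G_R$ is a subgroup scheme. If $R$ is saturated then $G_R$ is split.
\end{lem}
\begin{proof}
The algebra $R$ is a filtered union of finitely generated invariant subalgebras. The spectrum of each has a dense orbit, and orbits of unipotent groups on affine varieties are closed. So each spectrum is a quotient of $U$. The stabilizers form a decreasing family and hence are eventually constant. This gives the first claim. Assume now that $R$ is saturated, and write $G=G_R$.

Step 1. \emph{Any quotient $G'$ of $G$ that embeds into a vector group is a vector group.} Choose $G'\subseteq\bfG_a^l$ with $l$ minimal, so that the coordinates $\chi_i$ are non-zero on $G$. If $G'\neq\bfG_a^l$, then a non-zero additive polynomial $P$ vanishes on $G'$. Choose the coordinates and $P$ so that the sum of the partial degrees $q_i$ is minimal, and ignore the variables that do not occur in $P$.

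Suppose that $P_0(a)=0$ with $a\ne0$. Let $q_1$ be the largest degree among the $i$ with $a_i\ne0$. Tits' substitution $Z_1=a_1Y_1$, $Z_i=Y_i+a_iY_1^{q_1/q_i}$ lowers the degree in the first variable and keeps the others, which is impossible. If some $q_i=1$, it follows that $P=c_iZ_i$, contradicting $\chi_i\ne0$. So $P$ is anisotropic.

Since $\bfG_a$-torsors over the affine scheme $U/G$ are trivial, there are $Z_i\in F[U]$ with $Z_i(\eta h)=Z_i(\eta)+\chi_i(h)$ for $h\in G$. They satisfy \eqref{sateq}, so they lie in $R$. Thus $\chi_i=0$, a contradiction.

Step 2. \emph{$G$ is smooth and connected.} Let $G'$ be the largest quotient as in Step 1 and extend scalars to $F^a$. All homomorphisms $G\to\bfG_a$ still factor through $G'$, and $G_1=G^0_{\rm red}$ maps onto $G'$. If $G_1\ne G$, then the $G$-module $\calO(G/G_1)/F^a$ has a non-zero fixed vector. This gives a non-zero homomorphism $G\to\bfG_a$ that vanishes on $G_1$, which is impossible.

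Step 3. By \cite[B.3.2--B.3.4]{CGP}, a smooth connected unipotent group that is not split has a non-trivial wound quotient which is commutative and killed by $p$. Such a group embeds into a vector group \cite[\S B.1]{CGP}. This is excluded by Step 1.
\end{proof}

\subsection{Additive equations}
A field $K$ is \emph{of Gauss type} if it is the completion of an unramified algebraic extension of $K_0\la t\ra$, where $K_0$ is spherically complete of finite rank and $t$ is a finite Gauss tuple of radius one. Let $P$ be a $K^\circ$-linear combination of the monomials $Z_i^{p^j}$. Assume that its reduction is anisotropic and has the same partial degrees $q_i$. Put $\|Z\|=\max|Z_i|^{q_i}$, so that $|P_0(Z)|=\|Z\|$ on $K^l$.

\begin{lem}\label{addlem}
Let $K$ be of Gauss type and $a\in K$. Assume that $Y_j\in K^l$ satisfy $\|Y_j\|\le|\pi|^{-1}$ and $\limsup|P(Y_j)-a|\le1$. Then there is $Y\in K^l$ with $\limsup\|Y-Y_j\|\le1$.
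\end{lem}
\begin{proof}
On the ball $\|Z\|\le|\pi|^{-1}$ the maps $P_0$ and $P_1=P-P_0$ are additive modulo $K^\circ$, and $|P_1(Z)|\le\max(1,\|Z\|^{1/p})$.

\emph{A left inverse of $P_0$.} Let $q=\max q_i$. For each $i$ let $\beta$ run over lifts of a basis of $\til K$ over $\til K^{q/q_i}$. By anisotropy, the elements $c_i\beta^{q_i}$ are part of a family $(b_\nu)$ that lifts a basis of $\til K$ over $\til K^q$. The ring $K^\circ$ is the completed union of images $A$ of \'etale $K_0^\circ[t]$-algebras. With $u$ as in Lemma~\ref{pbasislem}, each $A/\pi$ is generated by $u$ and $t$ over its $q$-th powers, since the relative Frobenius of an \'etale map is an isomorphism. By Nakayama's lemma, the $b_\nu$ generate $K^\circ/\pi$ as a module over its $q$-th powers. The same then holds for $A/\pi$ if $A$ is large.

Hence any $f$ with $|f|\le|\pi|^{-1}$ is congruent to $\sum b_\nu f_\nu^q$ modulo $K^\circ$, with $f_\nu$ unique modulo $K^\circ$. Define $\Lambda(f)\in(K/K^\circ)^l$ by $\Lambda(f)_i=\sum_\beta\beta f_{i,\beta}^{q/q_i}$, where $f_{i,\beta}$ corresponds to $c_i\beta^{q_i}$. Modulo integral elements, $\Lambda$ is additive, $\|\Lambda(f)\|\le|f|$ and $\Lambda(P_0(Z))=Z$.

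\emph{The iteration.} Put $Z_0=0$ and let $Z_{n+1}$ represent $\Lambda(a-P_1(Z_n))$. Then
$$\|Z_{n+1}-Y_j\|\le\max\left(1,\ |a-P(Y_j)|,\ \|Z_n-Y_j\|^{1/p}\right).$$
So $\limsup_j\|Z_n-Y_j\|\le|\pi|^{-1/p^n}$, and the balls of these radii around the $Z_n$ are nested. It suffices to choose all $Z_n$ in a finite-dimensional $K_0$-space, as such a space is spherically complete.

Take $A$ that contains, modulo $\pi$, the element $\pi a$, the coefficients of $P$, and all $\beta$ and $b_\nu$. Let $A_d$ be the $K_0^\circ$-span of the monomials of degree at most $d$ in a finite set of generators of $A$. Write each monomial as a $q$-th power times a monomial with exponents less than $q$, and expand the scalars in terms of $u$. This shows that each element of $A_d$ is $\sum b_\nu f_\nu^q$ modulo $\pi$ with $f_\nu\in A_{d/q+C}$, where $C$ does not depend on $d$. If $\pi^{1/q_i}Z_{n,i}\in A_{d/q_i}$ for all $i$, then $\pi(a-P_1(Z_n))\in A_{d/p+C}$ modulo $\pi$. So we can choose $Z_{n+1}$ with $\pi^{1/q_i}Z_{n+1,i}\in A_{d/pq_i+C}$. For large $d$ this lies in $A_{d/q_i}$.
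\end{proof}

\subsection{The descent theorem}

\begin{theor}\label{descth}
Over a field $K$ of Gauss type, any almost divisorial extremal point $x\in X$ is divisorial.
\end{theor}
\begin{proof}
We may assume that $X$ is irreducible, and then so is $X_{K^*}$. Let $\gamma\in U(K^*)$ be a frame of $x^*$. It suffices to find a point $\gamma'\in U(K)$ in $U_0\gamma$, for then the reduction of $\gamma'S$ at $x$ has transcendence degree $m$.

Let $L$ be a spherically complete immediate extension of $K$ and put $F=\til K=\til L$. Choose $\gamma_L\in U(L)$ such that $\gamma_LS$ is orthonormal for the tensor norm of $\calH(x)\otimes_KL$. As in Lemma~\ref{framelem}, there are $\gamma_j\in U(K)$ and $\eps_j\to0$ such that $\gamma_j$ lies in both $U_{\eps_j}\gamma$ and $U_{\eps_j}\gamma_L$. So for $f\in K[U]$ the polynomials $f(\eta\gamma)$ and $f(\eta\gamma_L)$ in $\eta$ have the same Gauss norm. Let $R\subseteq F[U]$ consist of the reductions of $f(\eta\gamma_L)$ for those $f$ whose norm is at most one. It is an invariant subalgebra.

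Step 1. \emph{$R$ is saturated.} Let $Z$ and $P$ satisfy \eqref{sateq}. Lift them to $K^\circ$, keeping the notation. There are $a\in K[U]$ and $\Delta\in K[U\times U]^l$ such that, modulo some $\pi$,
$$a(\eta\gamma_L)\equiv P(Z(\eta)),\qquad\Delta(g,\eta\gamma_L)\equiv Z(g\eta)-Z(\eta).$$
Fix a small $\eps$ and a point $\gamma_0=\eta_0\gamma_L$ of $U(K)$ with $\eta_0\in U_\eps$. Define $f\in K[U]^l$ by $f(\xi)=-\Delta(\gamma_0\xi^{-1},\xi)$, and set $c=-Z(\eta_0)\in L^l$. For $\eta\in U_\eps$ we obtain
$$f(\eta\gamma_L)\approx Z(\eta)+c,\qquad P(c)\approx-a(\gamma_0).$$
Thus the vectors $Y_j=f(\gamma_j)\in K^l$ satisfy $\limsup\|Y_j-c\|\le1$ and $\limsup|P(Y_j)+a(\gamma_0)|\le1$. Lemma~\ref{addlem} gives $Y\in K^l$ with $Y-c$ integral. The reduction of $f(\eta\gamma_L)-Y$ is $Z$ plus a constant, so $Z\in R^l$.

Step 2. \emph{$R=F[U]$.} By Lemma~\ref{grouplem}, $G_R$ is split. Reducing the polynomials $f(\eta\gamma)$ defines a point of $U/G_R$ over the residue field of $K^*$. Torsors under split groups over a field are trivial, so the stabilizer of this point is conjugate to $G_R$ over that field. This stabilizer lies in $G$, because the coordinates of $\xi v$ belong to $K[U]$. By Theorem~\ref{rigidth}, $G_R=1$.

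So there is a morphism $f\colon U\to U$ over $K$ with $f(\eta\gamma_L)\equiv\eta$ modulo some $\pi$. For large $j$, the point $\gamma'=f(\gamma_j)^{-1}\gamma_j$ of $U(K)$ lies in $U_0\gamma_L$. It then lies in all $U_{\eps_i}\gamma_i$, and hence in $U_0\gamma$.
\end{proof}

\section{Extremal points in low dimension}\label{lowsec}

\subsection{Curves}

\begin{lem}\label{curvelem}
If $K$ is spherically complete of finite rank $r$, then any extremal point $x$ of a curve $X$ over $K$ is divisorial.
\end{lem}
\begin{proof}
Suppose that $\til{\calH(x)}/\til K$ is algebraic. It is then infinite. Otherwise $\calH(x)$ would be finite over $K$ by spherical completeness, and the weight would vanish. Let $\overline X$ be the normal projective completion of the component of $x$, and let $T$ be an \'etale coordinate at $x$.

Step 1. \emph{Neighborhoods.} Over $\wh{K^a}$, a point above $x$ is of type 1 or 4. By semistable reduction it has a neighborhood isomorphic to an open disc. So the components through this point of the preimages under $T$ of small closed discs are closed discs. Therefore $x$ has a basis of affinoid neighborhoods $Z$, each of which has a single Shilov point $z$ and is a connected component of $\overline X\{|g|\le1\}$ for some $g\in K[T]$. The point $x$ reduces to a closed point $\zeta\in\til Z$, whose degree tends to infinity as $Z$ shrinks. Also $Z\subseteq X_\Sigma$ for small $Z$, since the elements of $\Sigma$ have non-zero algebraic reductions at $x$.

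Step 2. \emph{For small $Z$ the point $\zeta$ is regular.} As $K$ is stable with divisible value group, the rings of power-bounded functions on $\{|g|\le1\}$ and $\{|g|\ge1\}$ glue to a formal model of $\overline X$ that is finite and flat over the formal projective line \cite[\S6.4]{BGR}. Its closed fiber $Y$ is reduced and connected, contains $\til Z$ as an irreducible open subscheme, and satisfies $\chi(\calO_Y)=\chi(\calO_{\overline X})$. A fixed closed point of $\overline X$, of degree $d$ say, gives a point of $Y$ of degree at most $d$. Suppose that $\zeta$ is singular of degree greater than $d$, and let $Y'$ be obtained by normalizing $Y$ at $\zeta$. Then $Y'$ is reduced and connected, so $h^0(\calO_{Y'})\le d$. Hence
$$\deg\zeta\le\chi(\calO_{Y'})-\chi(\calO_Y)\le d-\chi(\calO_{\overline X}).$$
This fails for small $Z$.

Step 3. \emph{The weight at $z$ is larger.} The regular local ring at $\zeta$ has a $p$-basis $\til g_0,\dots,\til g_r$ in which $\til g_0$ is a uniformizer. Replace $Z$ by the preimage of an affine neighborhood of $\zeta$ on which this is a $p$-basis. Put $A=\calO(Z)^\circ$ and lift the $p$-basis to $g=(g_0,\dots,g_r)$. The algebra $A$ is topologically finitely generated over $K^\circ$, so Lemma~\ref{pbasislem} gives $A=A^p[g]+\pi A$ for some $\pi$. By \eqref{geneq}, there is $h\in\calO(Z)$ such that $\alpha\wedge\phi=h\,dg$ in the completed module of forms at every point of $Z$. By (K4),
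$$0<\|\alpha\wedge\phi\|_{\calH(x)}\le|h|_x|g_0|_x<|h|_z=\|\alpha\wedge\phi\|_{\calH(z)}.$$
This contradicts extremality.
\end{proof}

\begin{cor}\label{curvecor}
Let $K$ be spherically complete of finite rank, and let $x$ be an extremal point of an $m$-dimensional $X$. If $\til{\calH(x)}$ has transcendence degree at least $m-1$ over $\til K$, then $x$ is divisorial.
\end{cor}
\begin{proof}
Choose a tuple $t$ of $m-1$ functions that is Gauss at $x$. After perturbing $t$ and shrinking $X$, it defines a smooth map. So $x$ is an extremal point of a curve over $K\la t\ra$. It is almost divisorial by Lemma~\ref{curvelem}, and divisorial by Theorem~\ref{descth}.
\end{proof}

\subsection{Cosets}
We next need to know that the weight of a coset grows quickly with its radius, unless the coset has points of small degree. Put $s=\dim U$ and provide $U$ with the form $d\xi$, the wedge of the differentials of the entries. Let $K$ have finite rank and let $c\in U(K^s)$. Write $y_\eps\in U_K$ for the image of the Gauss point of $U_\eps c$.

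\begin{lem}\label{slopelem}
Assume that $U_\eps c$ is stable under $\operatorname{Gal}(K^s/K)$. Then there is an integer $Q$ such that:

(i) $\wt(y_{\eps+\theta})\ge e^{Q\theta}\wt(y_\eps)$ for all small $\theta>0$;

(ii) for any $\theta>0$, the coset $U_{\eps+\theta}c$ contains a point whose entries are algebraic of degree at most $Q^s$ over $K$.
\end{lem}
\begin{proof}
Conjugating by a diagonal matrix, we may assume that $\eps=0$. We may also replace $K$ by $K^*$. Indeed, this replaces $y_\theta$ by $y_\theta^*$, and a root of a monic polynomial over $K^*$ is represented by roots of monic polynomials of the same degree over $K$. So let $K$ be spherically complete, and put $F=\til K$.

The coset $U_0c$ descends to a Weierstrass domain $Z\subset U_K$. Its reduced algebra $\til A$ embeds into $F^a[U]$, by reducing $f(\eta c)$ for $f\in K[U]$. It satisfies $\til f(g\eta)\in F[U]\otimes\til A$. Filter $\til A$ by degree. The part of degree zero is a finite field extension $F'/F$. The coefficients of the top-degree part of $\til f$ occur as coefficients of monomials in $g$ in $\til f(g\eta)$, so they lie in $F'$. Thus $\operatorname{gr}\til A$ is a graded invariant subalgebra of $F'[U]$. It is smooth by Lemma~\ref{grouplem}, hence a polynomial ring.

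It follows that $\til A=F'[\til P_1,\dots,\til P_s]$ with $P_i\in K[U]$, where the top-degree parts of the $\til P_i$ are algebraically independent and $F^a[U]$ is finite over them. Let $q_i=\deg\til P_i$ and $Q=\sum q_i$. The map $P$ from $Z$ to the unit polydisc is finite of degree at most $\prod q_i$. Its fiber over $0$ proves (ii).

For (i), perturb $P$ so that $dP\ne0$. Choose $b_1,\dots,b_l\in K[U]$ such that $(b,P)$ generates $K[U]$ and $Z=\{|b|,|P|\le1\}$. We include lifts of generators of $F'$ among the $b_i$, and subtract from the others polynomials in these lifts and $P$. Then all $\til b_i$ lie in $F'$. The homomorphism $K^\circ\{b,P\}\to\calO(Z)^\circ$ is surjective \cite[\S6.4.3]{BGR}. The kernel of its reduction is generated by $l$ polynomials in $b$ alone. Lift them to polynomial equations $g$ of $U$. By flatness and Nakayama's lemma, $g$ locally presents $\calH(y_0)^\circ$ over $K\la P\ra^\circ$. Hence $\wt(y_0)=|h_g|_{y_0}$.

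For a fixed $f$ of norm one and small $\theta$ we have $|f|_{y_\theta}=e^{\theta\deg\til f}$. Divide $P_i$ by a constant of absolute value $e^{q_i\theta}$. Then $(b,P)$ is integral at $y_\theta$, and $P$ is Gauss there. The equations $g$ remain integral, because their reductions do not involve $P$. The function $h_g$ is multiplied by a constant of absolute value $e^{Q\theta}$. Since $|h_g|_{y_\theta}\ge|h_g|_{y_0}$, Lemma~\ref{jaclem}(i) gives (i).
\end{proof}

\subsection{Surfaces}

\begin{theor}\label{surfth}
Let $K$ have finite rank, and let $x$ be an extremal point of a surface $X$ over $K$. If $K$ is separably closed in $\calH(x)$, then $x$ is almost divisorial.
\end{theor}
\begin{proof}
We may assume that $X$ is geometrically irreducible and that $T\colon X\to\bfA^1$ is smooth. Let $\alpha$ be a top form on $K$ of seminorm one. Put $\rho=\inf_{c\in K^a}|T-c|$, which is positive by Lemma~\ref{radiuslem}.

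Step 1. \emph{A base change after which $x$ is divisorial.} Let $(z,z')$ be Gauss over $\calH(x)$ with $|z|=|z'|=\rho$. Set $T_1=T+z$ and $T_2=T+z'$. The valuation on $K^a[T,z,z']$ is a limit of Gauss valuations in $(T-c,z,z')$ with three equal radii. So it is symmetric in $T,T_1,T_2$. In particular, $z$ is Gauss over $K_1=K\la T_1\ra$.

Let $x_1\in X_{K_1}$ be the point with $\calH(x_1)=\calH(x)\la z\ra$. At any point of $(X_{K_1})_\Sigma$, Lemma~\ref{radiuslem} gives
$$\|\alpha\wedge\phi\wedge dT_1\|\le\rho\wt(x),$$
and equality holds at $x_1$ by (K2). Thus $x_1$ is extremal. Since $z=T_1-T$ is Gauss over $K_1^*$, the point $x_1^*$ is divisorial by Corollary~\ref{curvecor}. Scale $\phi$ so that $\wt(x_1)=1$, that is,
\begin{equation}\label{scaleeq}
\|\alpha\wedge dT_1\|_{K_1}=\rho\wt(x).
\end{equation}
Choose a frame $\gamma\in U(K_1^*)$ of $x_1^*$, with $S$ defined over $K$.

Step 2. \emph{For $\eps>0$ the coset $U_\eps\gamma$ contains a point $c_\eps\in U(K^s)$, and $U_\eps c_\eps$ is Galois stable.} By Lemma~\ref{framelem} there is a matrix $\beta$ of rational functions over $K$ such that $\beta(T_1)\in U_\eps\gamma$ and $\beta(T_1)S$ is as close to orthonormal over $K_1$ as we wish. It remains so over $K\la T_1,T_2\ra$, since $T_2-T_1$ is Gauss over $\calH(x_1)$. By symmetry the same holds for $\beta(T_2)S$. So we can assume that $\beta(T_2)\beta(T_1)^{-1}\in U_{\eps/2}$.

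Over $\wh{K_1^a}$, the element $T_2$ defines the Gauss point of the disc of radius $\rho$ around $T_1$. This point is a limit of points of $K^s$. Hence $c_\eps=\beta(c)$ lies in $U_\eps\gamma$ for a suitable $c\in K^s$. As $K$ is separably closed in $K_1$, the Galois group of $K$ acts isometrically on $K_1K^s$ and fixes $\beta(T_1)$. So it preserves the coset.

Let $y_\eps\in U_K$ be the image of the Gauss point of $U_\eps\gamma$.

Step 3. \emph{For small $\eps$ we have $\wt(x)\le\wt(y_\eps)\le e^{C\eps}\wt(x)$.} Let $\xi$ be the Gauss point of $U_\eps\beta(T_1)$ over $K_1$. By \eqref{scaleeq}, (K2) and Lemma~\ref{radiuslem},
$$\rho\wt(x)\le\|\alpha\wedge dT_1\wedge d\xi\|_{K_1\la\xi\ra}\le\rho\wt(y_\eps).$$
This is the first inequality.

For the second, work over $K_2=\calH(y_\eps)=K\la\xi\ra$. Embed $X_{K_2}$ using $\Sigma$ and the entries of $\xi S$, the latter divided by a constant of absolute value $e^{N\eps}$. These coordinates are integral at any point above $x_1^*$ over $K_1^*\la\xi\ra$. Take the equations in (F2), together with the linear equations that express $\Sigma$ through $\gamma S$. In the new coordinates their coefficients are bounded by $e^{C\eps}$. After scaling them, Lemma~\ref{jaclem}(ii) gives $x_2\in(X_{K_2})_\Sigma$ with $\wt(x_2)\ge e^{-C\eps}$.

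Let $x_3\in X_\Sigma$ be the image of $x_2$, so that $\calH(x_2)=\calH(x_3)\la\xi\ra$. Order the entries of $\xi$ by degree. Since $\xi c_\eps^{-1}\in U_\eps$, each entry is within $e^{N\eps}$ of an element algebraic over $K$ and the earlier entries. Repeated use of Lemma~\ref{radiuslem} yields
$$\wt(y_\eps)\wt(x_2)=\|\alpha\wedge d\xi\wedge\phi\|_{\calH(x_2)}\le e^{C\eps}\wt(x_3)\le e^{C\eps}\wt(x).$$

Step 4. \emph{Conclusion.} The function $\ell(\eps)=\log(\wt(y_\eps)/\wt(x))$ satisfies $0\le\ell(\eps)\le C\eps$. It is upper semicontinuous, since by (K1) the seminorm can be computed in $K(U)$, where it is an infimum of continuous functions of $\eps$. Let $Q(\eps)$ be given by Lemma~\ref{slopelem}. If $Q(\eps)>C+1$ for all small $\eps$, then $\ell(\eps)-(C+1)\eps$ is upper semicontinuous and locally non-decreasing to the right, hence non-decreasing. This is absurd, as it is negative and tends to $0$ at $0$. Therefore there are $\eps_j\to0$ and $c_j\in U_{\eps_j}\gamma$ whose entries have bounded degree over $K$.

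Let $L$ be the completed algebraic closure of $K_1^*$, and let $x_L$ lie above $x_1^*$. The sequence $(c_j)$ defines a point $c\in U(L^*)$, which lies in $U_0\gamma$ and is algebraic over $K^*$. In $\calH(x_L)^*$, the reduction of $cS$ has transcendence degree $2$ over the residue field of $L^*$. But the entries of $cS$ are algebraic over the subfield $\calH(x^*)$. So $x^*$ is divisorial.
\end{proof}

\subsection{Threefolds}

\begin{theor}\label{threeth}
If $X$ has dimension at most three over $k$, then any extremal point $x\in X$ is divisorial.
\end{theor}
\begin{proof}
Since $k$ is algebraically closed and spherically complete, $\til{\calH(x)}/\til k$ is transcendental if $\dim X>0$. So Corollary~\ref{curvecor} settles dimensions one and two. Let $\dim X=3$, and choose a smooth $w\colon X\to\bfA^1$ that is Gauss of radius one at $x$.

Let $K_1$ be the completed strict henselization of $k\la w\ra$. Adjoining $K_1$ to $\calH(x)$ does not change the seminorms of top forms, by (K3). Let $K$ be the completion of the separable closure of $K_1$ in the completed compositum. Then $x$ defines an extremal point $y$ of the fiber $Y$ of $w$ over $K$. It is almost divisorial by Theorem~\ref{surfth}. The difficulty is that $K/K_1$ can be infinite and wildly ramified.

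Let $K_i$ run over the filtered family of finite extensions of $K_1$ in $K$. By \cite[Corollary~7.2.6]{Tem}, $K_i$ is the completed strict henselization of $k\la t_i\ra$, where $t_i$ is Gauss of radius one and algebraic over $k(w)$. After enlarging $K_1$ and passing to a component, $Y$ is geometrically irreducible and defined over $K_1$. Let $\gamma\in U(K^*)$ be a frame of $y^*$, with $S$ and $v$ defined over $K_1$.

Step 1. \emph{For some $i$, the extension $K/K_i$ has no non-trivial continuous automorphisms.} Otherwise choose such an automorphism $\sigma_i$ for each $i$. It acts on $K^*$, and we write $\sigma_i\gamma=\eta_i\gamma$. By Lemma~\ref{framelem}, for any $\eps>0$ we have $\eta_i\in U_\eps$ for large $i$. Also, $\eta_i\gamma v=\sigma_i(\gamma v)$ is integral.

Let $F$ be the residue field of $K^*$. Let $R\subseteq F[U]$ consist of the reductions of the integral polynomials $f$ such that $f(g\eta_i)$ is an integral polynomial in $g$ for all large $i$. This condition depends only on the reduction of $f$. The algebra $R$ is invariant and contains the reduced coordinates of $g\gamma v$, so $G_R\subseteq G$.

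Moreover, $R$ is saturated. Indeed, for lifts of $Z$ and $P$ as in \eqref{sateq} and large $i$, both $Z(g\eta_i)-Z(\eta_i)$ and $P(Z(\eta_i))$ are integral. By anisotropy, $Z(\eta_i)$ is integral too. Now Lemma~\ref{grouplem} and Theorem~\ref{rigidth} give $R=F[U]$. So $\eta_i\in U_0$ for large $i$.

Consequently, at all the conjugate points $(\sigma_iy)^*$ with $i$ large, $\gamma S$ is integral and its reduction has transcendence degree $2$. Only finitely many points of $Y_{K^*}$ have this property. On the other hand, $K$ lies in the completed residue field of the image of $y$ over $K_1$, so distinct automorphisms give distinct conjugates of $y$. The $\sigma_i$ take infinitely many values, which is a contradiction.

We rename this $K_i$ as $K_1$. The differents $\delta_i=\delta_{K_i/K_1}$ decrease to a limit $\delta$. It is positive because $\|dw\|_K>0$.

Step 2. \emph{There are a ground field $k'\supseteq k$, a field $K'$ of Gauss type and rank one over $k'$, and an isometric $k$-embedding $\vartheta\colon K\to K'$ which preserves $\|dw\|$. Here the seminorm on $K'$ is taken over $k'$.} We can assume that $K\neq K_1$.

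For $K_i\ne K_1$, let $\rho_i$ be the least distance from $t_i$ to its other conjugates over $K_1$. Any two conjugates are at distance at least $\rho_i$. By Hensel's lemma in the strictly henselian field $K_i=K_1(t_i)$, the nearest ones lie in $K_i$. So there is an automorphism $\tau_i$ of $K_i/K_1$ with $|\tau_it_i-t_i|=\rho_i$. For a fixed $j$, the automorphism $\tau_i$ is trivial on $K_j$ for all large $i$. Otherwise a limit of the $\tau_i$ would contradict Step 1. Since $K_i^\circ=K_j^\circ[t_i]$, the different $\delta_{K_i/K_j}$ is the product of the distances from $t_i$ to its other conjugates over $K_j$. Therefore $\rho_i\ge\delta_{K_i/K_j}\ge\delta/\delta_j$ for large $i$. Thus $\rho_i\to1$.

As $K_i$ is unramified over $k\la t_i\ra$, the substitution $t_i\mapsto t_i+z$ extends to a Taylor homomorphism $K_i^\circ\to K_i^\circ[[z]]$. It sends $t_1$ to $t_1+\psi_i(z)$, where $|\psi_i'(0)|=\delta_i$. A zero $a$ of $\psi_i$ in the open unit disc gives a conjugate $t_i+a$ of $t_i$ over $K_1$. So $\psi_i$ has no non-zero root with $|a|<\rho_i$, and it maps the open disc of radius $\rho_i$ isomorphically onto the open disc of radius $\delta_i\rho_i$. Hence the Taylor series with respect to $t_1$ of any element of $K_i^\circ$ is bounded by $1$ on the latter disc. Since $\delta_i\rho_i\to\delta$, we obtain an isometric homomorphism
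$$\vartheta\colon K^\circ\to K^\circ[[u]],\qquad t_1\mapsto t_1+\lambda u,$$
where $\lambda\in k$ and $|\lambda|=\delta$.

Let $k'\supseteq K$ be algebraically closed and spherically complete. Provide $k'^\circ[[u]]$ with the Gauss norm. Let $K'$ be the closed subfield generated by $k'$ and $\vartheta(K)$ in its completed fraction field. It is the completion of a separable algebraic extension of $k'\la u\ra$. The derivation $d/du$ has norm one, so $\|du\|_{K'}=1$. By (K3) all finite subextensions of $K'/k'\la u\ra$ have different $1$. They are defectless, hence unramified \cite[Theorem~5.5.11]{Tem}. So $K'$ is of Gauss type. Finally, $\|d\vartheta(t_1)\|_{K'}=\delta=\|dt_1\|_K$, as required.

Step 3. \emph{Conclusion.} Lift $y$ to $\wh{K^a}$, take the canonical lift to $\wh{K'^a}$ along $\vartheta$, and let $y'$ be its image in $Y_{K'}$. By transitivity of canonical lifts, $\gamma S$ is integral at $y'^*$ and its reduction has transcendence degree $2$. So $y'$ is almost divisorial. Applying Lemma~\ref{jaclem}(i) over the ground field $k'$ to the equations in (F2), we get $\wt(y')\ge\wt(y)$.

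By Step 2, the seminorm of $\phi$ over $k'$ at $y'$ is therefore at least $\wt(x)$. By (K1), it is at most $\wt(x)$ at every point lying over $X_\Sigma$. Hence $y'$ is extremal, and its image $x'\in X_{k'}$ maximizes the weight on $(X_{k'})_\Sigma$. By Theorem~\ref{descth}, $y'$ is divisorial. Since $K'$ is the completion of an algebraic extension of $k'(\vartheta(w))$, so is $x'$. Finally, $x'$ lies over $x$, and so $x$ is divisorial by Corollary~\ref{groundcor}.
\end{proof}

\section{Maximality locus of pluricanonical forms}\label{lastsec}
In this section $k$ is any non-archimedean field with $\operatorname{char}(\til k)>0$, the other case of the Main Theorem being \cite[Theorem~8.2.9]{Tem}. Let $X$ be compact, quasi-smooth and strictly $k$-analytic of pure dimension $n$, and let $0\ne\phi\in\Gamma(\omega_X^{\otimes l})$. Until \S\ref{endsec} we assume that $k$ is algebraically closed. We write $M=\overline M_\phi$. It is compact, since $\|\phi\|$ is upper semicontinuous \cite[Theorem~6.1.13]{Tem}.

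\subsection{Monomiality}

\subsubsection{Algebraization}\label{algsec}
A point $x\in M$ has a neighborhood that is a finite union of affinoid domains $V\ni x$ of the following form. The domain $V$ embeds into the analytification of an irreducible affine scheme $\calX$ with an \'etale map $T\colon\calX\to\bfA^n$. Near $x$ it is given by finitely many inequalities $|f|\le1$, and $\|\phi\|=|h|\cdot\|dT\|^l$, where $f,h\in k(\calX)^\times$.

Indeed, $G$-locally $X$ has a quasi-\'etale map $T$ to $\bfA^n$. The point $T(x)$ is Zariski generic because $\|dT\|_x>0$. The finite separable extension $\calH(x)/\calH(T(x))$ comes from an extension of $k(T)$, and it determines the corresponding \'etale germ \cite[Theorem~3.4.1]{Ber}. It remains to cover $X$ near $x$ by rational domains, and to approximate the analytic functions involved by rational ones.

\begin{theor}\label{monomth}
Let $x\in M$. If $n\le3$ then $x$ is monomial. For any $n$, the sum of the residual transcendence degree and the rational rank of $x$ is different from $n-1$.
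\end{theor}
\begin{proof}
In the notation of \S\ref{algsec}, there is a finite set $\Sigma\subset k(\calX)^\times$, closed under inversion, such that $x$ maximizes $\|dT\|$ among the points where all $f\in\Sigma$ have the same absolute values as at $x$. Shrink $\calX$ so that $\Sigma$ consists of units. Let $k'\supseteq k$ be algebraically closed and spherically complete with value group $\bfR_{>0}$, and let $x'$ be the canonical lift of $x$. Derivations of $\calH(x)$ extend $k'$-linearly without increase of norm. So $\|dT\|_{x'}=\|dT\|_x$ by (K1) and (K2). Thus $x'$ is extremal, with respect to the rescaled set $\Sigma$.

If $n\le3$ then $x'$ is divisorial by Theorem~\ref{threeth}. If the above sum is $n-1$ then $x'$ is divisorial by Corollary~\ref{curvecor}. In both cases $x$ is monomial by Corollary~\ref{groundcor}. In the second case this is a contradiction.
\end{proof}

\subsection{Local finiteness}

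\begin{lem}\label{locallem}
Let $n\le3$, and let $x\in M$ and $V$ be as in \S\ref{algsec}. There are finitely many $n$-tuples in $k(\calX)^\times$ such that, at any point of $M\cap V$ near $x$, one of them is Gauss over $k$.
\end{lem}
\begin{proof}
By Theorem~\ref{monomth} and \cite[Corollary~7.2.5]{Tem}, the field $F=\til{\calH(x)}$ is finitely generated over $\til k$, of transcendence degree $d\le3$. There are also $u_1,\dots,u_{n-d}\in k(\calX)$ whose absolute values form a basis of $|\calH(x)^\times|/|k^\times|$. Lift a separating transcendence basis $\til w$ of $F$ to $k(\calX)$. Near $x$ we can write $\|\phi\|=|h|\cdot\|dw\wedge d\log u\|^l$ with $h\in k(\calX)$. Write $h$, and each function $f$ that defines $V$, as a constant times a monomial in $u$ times a function with non-zero reduction in $F$.

By \cite{CP09} and \cite[Proposition~4.1]{CP08}, the field $F$ has a smooth projective model on which the divisors of these reductions and of $d\til w$ are supported on a divisor with strict normal crossings. Cover it by finitely many standard \'etale charts
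$$B=\big(\til k[\til t_1,\dots,\til t_d,\til s]/(P)\big)_{\til g}.$$
Here $P$ is monic in $\til s$ and irreducible, and $\partial P/\partial\til s$ is a unit of $B$. We choose the charts so that the above reductions and $d\til w/d\til t$ are monomials in $\til t$ times units. Lift $\til t,\til s$ to $k(\calX)$, and lift $\til g$ to a polynomial $g$ in $t,s$ over $k^\circ$.

The sets $W=\{|t_i|\le1,\ |g|=1\}$ cover a neighborhood of $x$. Indeed, an ultrafilter converging to $x$ defines a valuation ring of $F$, formed by the reductions of the functions that are integral along it. This ring contains one of the rings $B$. Fix one chart. We will show that $\psi=(t,u)$ is Gauss at all $x'\in M\cap V\cap W$ near $x$.

The point $y=\psi(x)$ lies in the skeleton of $\bfG_m^n$, and $\calH(x)/\calH(y)$ is unramified of degree $\deg P$ by stability. Choose a small open neighborhood $N$ of $x$ in $\calX^{\rm an}$ that is finite \'etale over its image and generated by $s$. We can arrange that the characteristic polynomial of $s$ differs from a fixed lift of $P$ by coefficients of absolute value less than $1$. We can arrange the same for the finitely many identities in $B$ used above. Then $\psi$ is residually unramified on $N\cap W$ by Hensel's lemma. Moreover, on $N\cap W$ each $|f|$ is a constant times a monomial in $|t|,|u|$, and
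$$\|\phi\|_{x'}=\mu(x')\cdot\|d\log t\wedge d\log u\|^l_{\psi(x')},$$
where $\mu$ is another function of this form. By \cite[Lemma~8.2.2]{Tem}, the last factor is $1$ on the skeleton and is less than $1$ off it.

Let $y''$ be the point of the skeleton with the same $|t|,|u|$ as $\psi(x')$. It lies in $\psi(N)$ if $x'$ is near $x$. The reduction of $t$ at $y''$ generizes the reduction at $\psi(x')$, so it lies in the open image of $\operatorname{Spec}B$. Hence some root of the characteristic polynomial at $y''$ satisfies $|g|=1$. That is, $y''$ has a preimage $x''\in N\cap W$. The functions $|f|$ and $\mu$ take the same values at $x''$ as at $x'$. So $x''\in V$ and $\|\phi\|_{x''}=\mu(x')$. Since $x'\in M$, the point $\psi(x')$ lies in the skeleton.
\end{proof}

\subsection{The PL structure}\label{endsec}

\begin{proof}[Proof of the Main Theorem]
Now $k$ need not be algebraically closed. By definition, $\overline M_\phi$ is the image of the maximality locus $M$ over $\wh{k^a}$. It is compact, and it consists of monomial points by Theorem~\ref{monomth}.

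Let $X_0=\mathcal M(A)$ be a connected affinoid domain in $X$. A tuple is Gauss if and only if its graded reductions are algebraically independent. Approximate the functions of Lemma~\ref{locallem} by ratios of elements of $A\otimes_kk^a$, and use compactness. We get a finite subset of $A\otimes_kk_1$, with $k_1/k$ finite, that contains a Gauss $n$-tuple at each point of $M$ over $X_0$. At any point, the graded reduction of a function is algebraic over those of the coefficients of its characteristic polynomial over $A$. So the non-zero coefficients form a finite subset of $A$ that contains a Gauss $n$-tuple at each point of $\overline M_\phi\cap X_0$.

Non-zero elements of $A$ do not vanish at monomial points. Hence each tuple is Gauss on a compact subset of $\overline M_\phi\cap X_0$. Near any point of this subset it defines a monomial chart, by the proof of \cite[Lemma~7.2.4]{Tem}. Thus $\overline M_\phi$ lies in a finite union of skeletons of compact monomial charts, which is a compact $\bfZ_H$-PL subspace of $X$. On this subspace the geometric K\"ahler seminorm of $\phi$ is $\bfZ_H$-PL by \cite[Theorem~8.1.6]{Tem}. Its maximality locus $\overline M_\phi$ is therefore a compact $\bfZ_H$-PL subspace.
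\end{proof}

\begin{cor}
In the situation of the Main Theorem, assume that $k$ is non-trivially valued. Then the maximum of the geometric K\"ahler seminorm of $\phi$ belongs to $|k^\times|^{\mathbf Q}$ and is attained at a divisorial point.
\end{cor}
\begin{proof}
Take $H=|k^\times|^{\mathbf Q}$ and evaluate at an $H$-rational point of $\overline M_\phi$.
\end{proof}

\begin{rem}\label{openrem}
The bound on the dimension enters twice. In Theorem~\ref{threeth}, the infinite wild extension $K/K_1$ is removed by passing to a disc, which uses that $K$ has rank one. To continue the induction one would have to exclude such extensions over bases of higher rank, and we do not know how to do this. In Lemma~\ref{locallem} we used resolution of singularities over $\til k$ in dimension at most three. The results of Sections~\ref{fieldsec}--\ref{splitsec} hold in any dimension.
\end{rem}

\end{document}
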